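\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=4cm,bottom=3.8cm,left=3.1cm,right=3.1cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\newtheorem*{corintro}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}

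\begin{document}
\title{A Lagrange theorem for characters of braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m$ divide $n$. A generalized character of the symmetric group $S_n$
which is supported on the permutations whose cycle lengths are multiples of
$m$ takes a value divisible by $m$ on an $n$-cycle. We prove the same
divisibility for the braid group $B_n$, for representations in which the Dehn
twists have finite order, with the $n$-cycle replaced by the rotation of the
regular $n$-gon. The modulus is optimal, and the statement fails for other
lifts of the $n$-cycle. We deduce a divisibility criterion for dimensions in
ribbon fusion categories and a congruence for norm equations in finite groups.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
\textsc{Notation and Conventions.}
Throughout, $n\ge 3$ and $\Zb$ is the ring of algebraic integers.
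Representations are complex and finite dimensional. We write
$\sigma_1,\dots,\sigma_{n-1}$ for the Artin generators of $B_n$ and
$\pi:B_n\to S_n$ for the projection. We put
$$
\delta=\sigma_1\cdots\sigma_{n-1},\qquad
z_r=(\sigma_1\cdots\sigma_{r-1})^r\quad(2\le r\le n).
$$
So $\delta$ rotates a regular $n$-gon by one step, $z_r$ is the full twist of
$r$ strands, and $z_n=\delta^n$ is central. A permutation is called
\emph{$m$-divisible} if the length of each of its cycles is a multiple of $m$.
A braid $\beta$ is $m$-divisible if $\pi(\beta)$ is.

\bigskip

Lagrange's theorem for an element $g$ of order $m$ in a finite group $G$ can be
proved without cosets. Let $V$ be the regular representation and $n$ a multiple
of $m$. The function
$$
s\longmapsto \Tr\big(s\cdot g^{\otimes n}\,\big|\,V^{\otimes n}\big),
\qquad s\in S_n,
$$
is a $\Zb$-linear combination of characters. It vanishes unless $s$ is
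$m$-divisible, and its value on an $n$-cycle is $|G|$. Any function with the
first two properties has a value divisible by $m$ on an $n$-cycle. For $n=m$
this is just the integrality of the multiplicity of the sign character, that
is, of the trace of $g$ on $\Lambda^mV$. Deligne's proof that a commutative
finite flat group scheme is killed by its order (\cite[\S1]{TO}) also replaces
cosets by an exterior power.

In a braided category $V^{\otimes n}$ carries only an action of $B_n$, and in
general there are no exterior powers. The usual substitute is the action of the
single braid $\delta$. Its traces are generalized Frobenius--Schur indicators.
For a prime number $p$ of strands, comparing the trace of the rotation with the
dimension gives a congruence modulo a prime above $p$. This is how Kashina,
Sommerh\"auser and Zhu (\cite{KSZ}) and Ng and Schauenburg (\cite{NS}) obtain
analogues of Cauchy's theorem. The subgroup generated by $\delta$ cannot give
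the modulus $m$. Indeed, if $\omega$ is a character of order $p$ of $\Z/p^k\Z$,
then $1-\omega$ is supported on the generators, and its values there are
$1-\zeta_p$ and its conjugates.

In this paper we show that the whole braid group does give the modulus $m$.
We call a representation of $B_n$ \emph{admissible} if every $z_r$ acts with
finite order. An \emph{admissible character} is a $\Zb$-linear combination of
traces of admissible representations.

\begin{thmintro}[\ref{thm:main}]
Let $m$ divide $n$, and let $\chi$ be an admissible character of $B_n$ which
vanishes on every braid that is not $m$-divisible. Then
$\chi(\delta^a)\in m\Zb$ for every integer $a$ prime to $n$.
\end{thmintro}

The modulus cannot be improved (\ref{ex:sharp}). The theorem is not a formal
consequence of the case of $S_n$, since it is false for other braids lying over
an $n$-cycle (\ref{ex:other}).

The proof applies the Riemann--Roch theorem to a flat bundle on an orbifold
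compactification of the space of configurations of $n$ points. The resulting
Euler characteristics satisfy a linear recurrence, and $\chi(\delta^a)$ is
read off from one simple root of it. The closest earlier uses of these tools
known to us are the following. Springer (\cite{Sp}) studies regular elements of
reflection groups through their eigenspaces and the poles of Molien series.
Givental and Tonita (\cite{GT}) apply Kawasaki's formula to moduli spaces of
genus zero. Gu\'er\'e (\cite{Gu}) obtains congruences from fixed point formulas
in quantum $K$-theory. The Chern characters of Verlinde bundles are computed in
\cite{MOPPZ}. We have not found the theorem above in the literature.

In \S1 we reduce to characters which are trivial on the centre. In \S2 we
recall the geometry that we need, and in \S3 we prove the theorem. The last
section contains two applications. One is a divisibility criterion for
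dimensions in ribbon fusion categories (\ref{cor:ribbon}). The other is the
following.

\begin{corintro}[\ref{cor:norm}]
Let $n=p^k$, let $\varphi$ be an automorphism of a finite group $G$ with
$\varphi^n=1$, and let $K$ be a conjugacy class of $G$. For $r\in(\Z/p\Z)^*$
let $A_r$ be the number of pairs $(x,j)\in K\times\Z/n\Z$ with
$j\equiv r\bmod p$ and
$x\,\varphi^j(x)\cdots\varphi^{(n-1)j}(x)=1$. Then the $A_r$ are divisible by
$p^{k-1}$ and congruent to each other modulo $p^k$.
\end{corintro}

The main open problem in this area is Kashina's conjecture (\cite{Ka}) that the
exponent of a semisimple Hopf algebra $H$ divides $\dim H$. Etingof and Gelaki
(\cite{EG}) proved that it divides $(\dim H)^3$, and the group-theoretical case
is treated by Li (\cite{Li}). \emph{We do not settle this conjecture.} Our
theorem extends the congruence in the argument above to the braided setting.
The vanishing in that argument does not extend to all Hopf algebras, as we show
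in \ref{rem:kashina}.

\section{Admissible characters}

\begin{defn}
A representation $\rho$ of $B_n$ is \emph{admissible} if $\rho(z_r)$ has finite
order for $2\le r\le n$. It is \emph{reduced} if moreover $\rho(z_n)=1$. An
admissible (resp.\ reduced) \emph{character} is a finite $\Zb$-linear
combination of traces of admissible (resp.\ reduced) representations.
\end{defn}

\begin{ex}\label{ex:adm}
Representations with finite image are admissible. So is the representation on
$\Hom(Z,Y^{\otimes n})$, for objects $Y,Z$ of a ribbon fusion category over
$\C$ with twist $\theta$. Indeed $z_r$ acts on $Y^{\otimes r}$ as the product of
the commuting automorphisms $\theta_{Y^{\otimes r}}$ and
$(\theta_Y^{-1})^{\otimes r}$, and $\theta$ has finite order by Vafa's theorem
(\cite[\S8.18]{EGNO}). In this case the image may be infinite.
\end{ex}

\begin{lem}\label{lem:reduce}
Let $\Sigma\subseteq S_n$ and let $\chi$ be an admissible character which
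vanishes outside $\pi^{-1}(\Sigma)$. Then $\chi$ is a finite sum
$\sum_c\varepsilon_c\chi'_c$, where each $\varepsilon_c:B_n\to\C^*$ is a
homomorphism of finite order and each $\chi'_c$ is a reduced character which
vanishes outside $\pi^{-1}(\Sigma)$.
\end{lem}
\begin{proof}
We decompose the representations occurring in $\chi$ into eigenspaces of $z_n$.
This gives $\chi=\sum_c\chi_c$, where $c$ runs over finitely many roots of
unity, and
$$
\chi(\beta z_n^j)=\sum_c c^j\chi_c(\beta)\qquad(j\in\Z).
$$
If $\pi(\beta)\notin\Sigma$, the left hand side is zero for all $j$, because
$z_n$ is a pure braid. Hence $\chi_c(\beta)=0$ for all $c$. Choose $u_c$ with
$u_c^{n(n-1)}=c$ and define $\varepsilon_c$ by $\varepsilon_c(\sigma_i)=u_c$.
Then $\varepsilon_c(z_n)=c$, and we take $\chi'_c=\varepsilon_c^{-1}\chi_c$.
\end{proof}

\section{An orbifold of configurations}

\subsection{Stable curves of genus zero}
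Let $E=\{x\in\C^n\mid\sum x_i=0\}$ be the reflection representation of $S_n$,
and $\PP(E)$ the space of lines in $E$. Let $M\subset\PP(E)$ be the open set
where the coordinates are pairwise distinct. Adding the marked point $\infty$
identifies $M$ with $M_{0,n+1}$. We write $\Mb=\Mb_{0,n+1}$. We will use the
following standard facts.
\begin{itemize}
\item[(a)] $\Mb$ is smooth and projective, and $S_n$ acts faithfully on it. The
complement of $M$ is a simple normal crossings divisor. Its components $D_I$
are indexed by the sets $I\subset\{1,\dots,n\}$ with $2\le|I|\le n-1$, and
along $D_I$ the points indexed by $I$ collide.
\item[(b)] The inclusion $M\subset\PP(E)$ extends to an $S_n$-equivariant
morphism $\kappa:\Mb\to\PP(E)$ with $\kappa^{-1}(M)=M$ (\cite{Kap}).
\item[(c)] The orbifold fundamental group of $[M/S_n]$ is
$B_n/\langle z_n\rangle$, and the covering $M\to[M/S_n]$ corresponds to $\pi$.
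A small loop around $D_I$ is conjugate to $z_{|I|}^{\pm1}$. The stabilizer of a
regular $n$-gon is cyclic of order $n$, and it is identified with the subgroup
generated by $\delta$.
\end{itemize}

Fix finitely many reduced representations, and an integer $N\ge1$ such that
$z_r^N$ acts trivially in all of them for every $r$. The group $S_n$ acts on the
stack obtained from $\Mb$ by extracting an $N$-th root of each $D_I$
(\cite{Ca}). We denote the quotient stack by $\X$. It is a compact complex
orbifold with projective coarse space, and it contains $[M/S_n]$ as a dense
open subset. If $u_1\cdots u_b=0$ is a local equation of the boundary of $\Mb$,
a chart of $\X$ is obtained by putting $u_i=w_i^N$.

Each of the chosen representations $\rho$ defines a local system on $[M/S_n]$.
By (c) its monodromy around $w_i=0$ is trivial. So it extends to a local system
on $\X$. We write $\V_\rho$ for the associated flat holomorphic vector bundle.
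The equivariant line bundle $\kappa^*\mathcal{O}(1)$ defines a line bundle $L$
on $\X$.

\subsection{The Riemann--Roch formula}
The inertia orbifold of $\X$ parametrizes the pairs $(y,g)$ formed by a point
$y$ and an element $g$ of its local group. On a connected component $Z$ of it,
the pull-back of a vector bundle $F$ splits as $\bigoplus_\lambda F_\lambda$
according to the eigenvalues of $g$.

\begin{thm}[Kawasaki]\label{thm:kawasaki}
There are classes $t_Z\in H^*(Z,\C)$ such that, for every holomorphic vector
bundle $F$ on $\X$,
$$
\sum_i(-1)^i\dim H^i(\X,F)=\sum_Z\int_Z
\Big(\sum_\lambda\lambda\ch(F_\lambda)\Big)\,t_Z.
$$
If $Z$ consists of a single pair $(y,g)$, its contribution is
$$
\frac{1}{|C(g)|}\cdot\frac{\Tr(g\,|\,F_y)}{\det(1-g\,|\,T_y^*\X)},
$$
where $C(g)$ is the centralizer of $g$ in the local group.
\end{thm}
\begin{proof}
See \cite{Kaw}, or \cite{To} for Deligne--Mumford stacks.
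\end{proof}

\section{The divisibility theorem}

\subsection{The contribution of a component}
We attach three invariants to a component $Z$. Let $(y,g)$ be a point of $Z$.
The element $g$ defines a conjugacy class in the fundamental group of $\X$,
which is a quotient of $B_n$. We choose a braid $\beta_Z$ representing it, so
that
$$
\Tr(g\,|\,\V_{\rho,y})=\Tr\rho(\beta_Z)
$$
for all the chosen $\rho$. We let $s_Z$ be the image of $g$ in $S_n$. It is
defined up to conjugation and has the cycle type of $\pi(\beta_Z)$. Finally we
let $\lambda_Z$ be the root of unity by which $g$ acts on $L_y$.

For $s\in S_n$ with cycle lengths $\ell_1,\dots,\ell_c$ we put
\begin{equation}\label{eq:Ps}
P_s(q)=\det(q-s\,|\,E)=\frac{(q^{\ell_1}-1)\cdots(q^{\ell_c}-1)}{q-1}.
\end{equation}

\begin{lem}\label{lem:degree}
The contribution of $Z$ to the Euler characteristic of $\V_\rho\otimes L^j$ is
$$
\Tr\rho(\beta_Z)\cdot Q_Z(j)\,\lambda_Z^j .
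$$
Here $Q_Z$ is a polynomial which does not depend on $\rho$, and its degree is
smaller than the multiplicity of $\lambda_Z$ as a root of $P_{s_Z}$.
\end{lem}
\begin{proof}
On $Z$ the automorphism $g$ of $\V_\rho$ is horizontal. So its eigenbundles are
flat, and their Chern characters in $H^*(Z,\C)$ are equal to their ranks. By
\ref{thm:kawasaki} the formula holds with
$$
Q_Z(j)=\int_Z e^{jc_1(L)}\,t_Z .
$$
The image of $y$ in $\PP(E)$ is a line which is stable under $s_Z$, and $L_y$ is
the dual of this line. So the line lies in the eigenspace $E'$ of $s_Z$ for the
eigenvalue $\lambda_Z^{-1}$. Therefore $L|_Z$ is pulled back from the quotient
of $\PP(E')$ by the centralizer of $s_Z$, and $c_1(L)^{\dim E'}=0$ on $Z$. As
$P_{s_Z}$ has real coefficients, $\dim E'$ is the multiplicity of $\lambda_Z$
in $P_{s_Z}$.
\end{proof}

\begin{lem}\label{lem:polygon}
Let $\zeta$ be a primitive $n$-th root of unity. There is exactly one component
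$Z$ with $\lambda_Z=\zeta$. For this component
$$
Q_Z=\frac{1-\zeta^{-1}}{n^2},
$$
and we can take $\beta_Z=\delta^{a(\zeta)}$. The map $\zeta\mapsto a(\zeta)$ is
a bijection onto $(\Z/n\Z)^*$.
\end{lem}
\begin{proof}
By \eqref{eq:Ps}, a permutation $s$ has the eigenvalue $\zeta^{-1}$ on $E$ if
and only if it is an $n$-cycle. The eigenspace is then a line, spanned by a
vector whose coordinates are the $n$-th roots of unity in some order. This line
is a regular $n$-gon and belongs to $M$. By (b) it is the image of a single
point $y$ of $\Mb$. All $n$-cycles are conjugate, so we obtain a single pair
$(y,g)$. The local group at $y$ is cyclic of order $n$. It acts faithfully on
$L_y$, and by (c) its generators are the $\delta^a$ with $a$ prime to $n$. This
proves the assertions about $\beta_Z$.

The eigenvalues of $s$ on $E$ are $\zeta,\zeta^2,\dots,\zeta^{n-1}$. The tangent
space at $y$ is $\Hom(y,E/y)$, so the eigenvalues on it are
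$\zeta^2,\dots,\zeta^{n-1}$. Hence
$$
\det(1-g\,|\,T_y^*\X)=\prod_{i=2}^{n-1}(1-\zeta^{-i})=\frac{n}{1-\zeta^{-1}} .
$$
Since $|C(g)|=n$, the value of $Q_Z$ follows from \ref{thm:kawasaki}.
\end{proof}

\subsection{A linear recurrence}
We first prove a statement for an arbitrary support.

\begin{prop}\label{prop:general}
Let $\Phi\in\Z[q]$ have the primitive $n$-th roots of unity as simple roots. Let
$\chi$ be a reduced character such that $\chi(\beta)=0$ whenever
$P_{\pi(\beta)}$ does not divide $\Phi$. Then, for every primitive $n$-th root
of unity $\zeta$,
$$
\frac{(1-\zeta^{-1})\,\Phi'(\zeta)}{n^2}\;\chi(\delta^{a(\zeta)})\in\Zb .
$$
\end{prop}
\begin{proof}
Write $\chi=\sum_\rho b_\rho\Tr\rho$ with $b_\rho\in\Zb$, and construct $\X$ for
these representations. Put
$$
f(j)=\sum_\rho b_\rho\sum_i(-1)^i\dim H^i(\X,\V_\rho\otimes L^j).
$$
Clearly $f(j)\in\Zb$ for all $j$. By \ref{lem:degree},
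$$
f(j)=\sum_Z\chi(\beta_Z)\,Q_Z(j)\,\lambda_Z^j=\sum_\lambda R_\lambda(j)\lambda^j,
\qquad\text{where }R_\lambda=\sum_{\lambda_Z=\lambda}\chi(\beta_Z)Q_Z .
$$
Only the components with $P_{s_Z}\mid\Phi$ contribute. So $R_\lambda=0$ if
$\Phi(\lambda)\neq0$, and otherwise $\deg R_\lambda$ is smaller than the
multiplicity of $\lambda$ in $\Phi$.

Let $T$ be the shift operator, $(Tf)(j)=f(j+1)$. The operator $(T-\lambda)^e$
kills $R(j)\lambda^j$ when $\deg R<e$. The polynomial
$\Psi(q)=\Phi(q)/(q-\zeta)$ has coefficients in $\Z[\zeta]$, and $\Psi(T)$ kills
all the terms of $f$ with $\lambda\ne\zeta$. By \ref{lem:polygon}, $R_\zeta$ is
the constant $(1-\zeta^{-1})\chi(\delta^{a(\zeta)})/n^2$. Therefore
$$
\Phi'(\zeta)R_\zeta=\Psi(\zeta)R_\zeta=\big(\Psi(T)f\big)(0)\in\Zb .\qedhere
$$
\end{proof}

\begin{thm}\label{thm:main}
Let $m$ divide $n$, and let $\chi$ be an admissible character of $B_n$ which
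vanishes on every braid that is not $m$-divisible. Then
$\chi(\delta^a)\in m\Zb$ for every integer $a$ prime to $n$.
\end{thm}
\begin{proof}
By \ref{lem:reduce} we can suppose that $\chi$ is reduced. Then $\chi(\delta^a)$
depends only on $a$ modulo $n$. Put $d=n/m$ and
$$
\Phi(q)=\frac{(q^m-1)(q^{2m}-1)\cdots(q^{dm}-1)}{q-1}.
$$
We claim that $P_s$ divides $\Phi$ if $s$ is $m$-divisible. It suffices to
compare the numerators. Let $\lambda$ be a root of unity of order $\ell$. Its
multiplicity in the numerator of $\Phi$ is
$$
\#\{1\le i\le d\mid \ell\text{ divides }im\}=\lfloor n/\lcm(\ell,m)\rfloor .
$$
Its multiplicity in the numerator of \eqref{eq:Ps} is the number of cycles of
$s$ whose length is a multiple of $\ell$. These lengths are multiples of
$\lcm(\ell,m)$ and their sum is at most $n$. The claim follows.

A primitive $n$-th root of unity $\zeta$ is a simple root of $\Phi$. Since
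$\zeta^m$ has order $d$, we have $\prod_{i=1}^{d-1}(\zeta^{im}-1)=(-1)^{d-1}d$.
Hence
$$
\Phi'(\zeta)=\frac{(-1)^{d-1}\,d\,n\,\zeta^{-1}}{\zeta-1},
\qquad
\frac{(1-\zeta^{-1})\,\Phi'(\zeta)}{n^2}=\frac{(-1)^{d-1}\zeta^{-2}}{m}.
$$
We conclude by \ref{prop:general} and the last assertion of \ref{lem:polygon}.
\end{proof}

\subsection{Optimality}

\begin{ex}\label{ex:sharp}
Let $g$ be the diagonal $m\times m$ matrix whose entries are the $m$-th roots of
unity. Put
$\chi(\beta)=\Tr\big(\pi(\beta)\,g^{\otimes n}\,|\,(\C^m)^{\otimes n}\big)$.
Decomposing into eigenspaces of $g^{\otimes n}$ shows that $\chi$ is an
admissible character. If $\pi(\beta)$ has cycle lengths $\ell_i$, then
$\chi(\beta)=\prod_i\Tr(g^{\ell_i})$. So $\chi$ satisfies the hypothesis of
\ref{thm:main}, and $\chi(\delta)=m$.
\end{ex}

\begin{ex}\label{ex:other}
We show that $\delta$ cannot be replaced by an arbitrary braid over an
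$n$-cycle. Let $n=m=5$. Take as base point a regular pentagon whose vertices are
labelled cyclically by $\Z/5\Z$. Let $C\subset S_5$ be the group of
translations and $B_C=\pi^{-1}(C)$. For $d=1,2$ the function
$\prod_{k\in\Z/5\Z}(x_k-x_{k+d})^2$ is invariant under $C$. So its winding
number is a homomorphism $w_d:B_C\to\Z$. Let $\tau=(\sqrt{-1})^{w_1}$, and let
$\omega$ be the character of $B_C$ which factors through $C$ and sends $\delta$
to $\zeta=e^{2\pi i/5}$. Then
$$
\chi=\Ind_{B_C}^{B_5}\tau-\Ind_{B_C}^{B_5}(\tau\omega)
$$
is admissible, and it is supported on the braids over $5$-cycles.

The normalizer of $C$ is generated by $C$ and the multiplications by
$(\Z/5\Z)^*$. Multiplication by $\pm1$ preserves $w_1$ and $w_2$, while
multiplication by $\pm2$ exchanges them. So, if $\pi(\beta)=\pi(\delta)$,
$$
\chi(\beta)=(\sqrt{-1})^{w_1(\beta)}(2-\zeta-\zeta^{-1})
+(\sqrt{-1})^{w_2(\beta)}(2-\zeta^2-\zeta^{-2}).
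$$
For $\beta=\delta$ we have $(w_1,w_2)=(2,2)$ and $\chi(\beta)=-5$, in agreement
with the theorem. For $\beta=\delta\sigma_1^2$ we have $(w_1,w_2)=(4,2)$ and
$\chi(\beta)=-\sqrt5$.
\end{ex}

\section{Two applications}

\subsection{Dimensions in ribbon fusion categories}
Let $\mathcal{C}$ be a ribbon fusion category over $\C$. We write $M_{X,Y}$ for
the double braiding on $X\otimes Y$, and $S_{X,Y}$ for its categorical trace.
For a simple object $X$ and an arbitrary object $Y$ we define
$$
\chi_{X,Y}(\beta)=\sum_{Z\text{ simple}}\frac{S_{X,Z}}{\dim X}\,
\Tr\big(\beta\,|\,\Hom(Z,Y^{\otimes n})\big).
$$
Thus $\dim X\cdot\chi_{X,Y}(\beta)$ is the Reshetikhin--Turaev invariant of the
link formed by the closure of $\beta$, coloured by $Y$, and the braid axis,
coloured by $X$.

\begin{cor}\label{cor:ribbon}
Suppose that $\theta_Y=\id$ and that $\theta^n=\id$ on $\mathcal{C}$. Let $m$
divide $n$. If there is a simple object $X$ such that $\chi_{X,Y}$ vanishes on
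the braids in $B_n$ that are not $m$-divisible, then $\dim Y\in m\Zb$.
\end{cor}
\begin{proof}
The numbers $S_{X,Z}/\dim X$ are values of a character of the Grothendieck ring
(\cite[\S8.13]{EGNO}), so they are algebraic integers. By \ref{ex:adm},
$\chi_{X,Y}$ is an admissible character. The closure of $\delta$ together with
its axis is the $(2,2n)$ torus link. The framing of the component coloured by
$Y$ does not matter, since $\theta_Y=\id$. So
$\dim X\cdot\chi_{X,Y}(\delta)$ is the trace of $M_{X,Y}^n$. Now
$M_{X,Y}=\theta_{X\otimes Y}\circ(\theta_X^{-1}\otimes\id_Y)$, hence
$M_{X,Y}^n=\id$ and $\chi_{X,Y}(\delta)=\dim Y$. We conclude by \ref{thm:main}.
\end{proof}

\begin{rem}\label{rem:kashina}
Let $H$ be a semisimple Hopf algebra and $\mathcal{C}$ the category of modules
over its Drinfeld double. The module $Y$ induced from the trivial $H$-module has
trivial twist and dimension $\dim H$. So Kashina's conjecture holds for $H$ if,
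for every simple $X$, the vanishing in \ref{cor:ribbon} holds with $m$ equal to
the order of $\theta_X$. When $H$ is the algebra of functions on a finite group
this is the computation of the Introduction.

However, this vanishing fails for $H=\C S_3$. Let $X$ correspond to a $3$-cycle
and a faithful character of its centralizer. Then $\theta_X$ has order $3$, and
$X$ restricts to the two-dimensional irreducible representation $V$ of $S_3$.
For the generator $\sigma$ of $B_2$ we find
$$
\chi_{X,Y}(\sigma)=\tfrac12\Tr M_{X,Y}^2
=\tfrac12\,\theta_X^{-2}\sum_{h\in S_3}\Tr(h^2\,|\,V)=3\,\theta_X^{-2}.
$$
The function $\chi_{X,Y}$ is multiplicative for braids placed side by side. So
its value on $\sigma_1\sigma_3\sigma_5\in B_6$ is $27$, although this braid is
not $3$-divisible.
\end{rem}

\subsection{Norm equations in finite groups}

\begin{cor}\label{cor:norm}
Let $n=p^k$ with $p$ prime, let $\varphi$ be an automorphism of a finite group
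$G$ with $\varphi^n=1$, and let $K$ be a conjugacy class of $G$. For
$j\in(\Z/n\Z)^*$ and $r\in(\Z/p\Z)^*$ put
$$
a_j=\#\{x\in K\mid x\,\varphi^j(x)\cdots\varphi^{(n-1)j}(x)=1\},
\qquad A_r=\sum_{j\equiv r\bmod p}a_j .
$$
Then the $A_r$ are divisible by $p^{k-1}$ and congruent to each other modulo
$p^k$.
\end{cor}
\begin{proof}
Let $\mathcal{N}$ be the set of tuples $\big((x_1,c_1),\dots,(x_n,c_n)\big)$ in
which the $c_i$ are distinct elements of $\Z/n\Z$, $x_i\in\varphi^{c_i}(K)$ and
$x_1\cdots x_n=1$. We let $\sigma_i$ act by replacing
$(x_i,c_i),(x_{i+1},c_{i+1})$ with
$(x_ix_{i+1}x_i^{-1},c_{i+1}),(x_i,c_i)$. This action of $B_n$ commutes with the
permutation $g$ of $\mathcal{N}$ which applies $(x,c)\mapsto(\varphi(x),c+1)$ to
every entry.

Let $\eta$ be a primitive $p$-th root of unity. Let $\chi$ be the trace of $B_n$
on the fixed space of $g$ in $\C[\mathcal{N}]$, minus its trace on the
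$\eta$-eigenspace. This is an admissible character, and
$$
\chi(\beta)=\frac1n\sum_{j\in\Z/n\Z}(1-\eta^j)\,
\#\{y\in\mathcal{N}\mid\beta y=g^jy\}.
$$
Only the $j$ prime to $p$ contribute. For such a $j$, the equation
$\beta y=g^jy$ read on the $c_i$ forces $\pi(\beta)$ to be an $n$-cycle. So
\ref{thm:main} applies with $m=n$.

Since $x_1\cdots x_n=1$, the braid $\delta^{-1}$ acts on $\mathcal{N}$ by
$(y_1,\dots,y_n)\mapsto(y_2,\dots,y_n,y_1)$. A solution of $\delta^{-1}y=g^jy$
is therefore determined by its first entry, and there are $a_j$ solutions for
each of the $n$ values of $c_1$. Hence
$$
\chi(\delta^{-1})=\sum_{r=1}^{p-1}A_r(1-\eta^r)\in p^k\Z[\eta].
$$
Put $A=\sum_rA_r$. In the basis $\eta,\dots,\eta^{p-1}$ of $\Z[\eta]$ the
coefficient of $\eta^r$ in this sum is $-(A+A_r)$. So $A_r\equiv-A\bmod p^k$ for
all $r$. Summing over $r$ gives $pA\equiv0\bmod p^k$, and both assertions
follow.
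\end{proof}

\begin{thebibliography}{MOPPZ}

\bibitem[Ca]{Ca} C.~Cadman, \emph{Using stacks to impose tangency conditions on
curves}, Amer. J. Math. \textbf{129} (2007), 405--427.

\bibitem[EG]{EG} P.~Etingof and S.~Gelaki, \emph{On the exponent of
finite-dimensional Hopf algebras}, Math. Res. Lett. \textbf{6} (1999), 131--140.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik,
\emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc.,
2015.

\bibitem[GT]{GT} A.~Givental and V.~Tonita, \emph{The Hirzebruch--Riemann--Roch
theorem in true genus-0 quantum K-theory}, in: Symplectic, Poisson, and
noncommutative geometry, MSRI Publ. \textbf{62}, Cambridge Univ. Press, 2014.

\bibitem[Gu]{Gu} J.~Gu\'er\'e, \emph{Congruences on K-theoretic Gromov--Witten
invariants}, arXiv:2009.08485.

\bibitem[Kap]{Kap} M.~Kapranov, \emph{Veronese curves and Grothendieck--Knudsen
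moduli space $\overline{M}_{0,n}$}, J. Algebraic Geom. \textbf{2} (1993),
239--262.

\bibitem[Ka]{Ka} Y.~Kashina, \emph{On the order of the antipode of Hopf algebras
in ${}^H_H\mathcal{YD}$}, Comm. Algebra \textbf{27} (1999), 1261--1273.

\bibitem[KSZ]{KSZ} Y.~Kashina, Y.~Sommerh\"auser and Y.~Zhu, \emph{On higher
Frobenius--Schur indicators}, Mem. Amer. Math. Soc. \textbf{181} (2006),
no.~855.

\bibitem[Kaw]{Kaw} T.~Kawasaki, \emph{The Riemann--Roch theorem for complex
V-manifolds}, Osaka J. Math. \textbf{16} (1979), 151--159.

\bibitem[Li]{Li} N.~Li, \emph{Exponents of factorized groups and Kashina's
conjecture for group-theoretical Hopf algebras}, arXiv:2608.14972.

\bibitem[MOPPZ]{MOPPZ} A.~Marian, D.~Oprea, R.~Pandharipande, A.~Pixton and
D.~Zvonkine, \emph{The Chern character of the Verlinde bundle over the moduli
space of stable curves}, arXiv:1311.3028.

\bibitem[NS]{NS} S.-H.~Ng and P.~Schauenburg, \emph{Frobenius--Schur indicators
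and exponents of spherical categories}, Adv. Math. \textbf{211} (2007), 34--71.

\bibitem[Sp]{Sp} T.~A.~Springer, \emph{Regular elements of finite reflection
groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem[TO]{TO} J.~Tate and F.~Oort, \emph{Group schemes of prime order}, Ann.
Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 1--21.

\bibitem[To]{To} B.~To\"en, \emph{Th\'eor\`emes de Riemann--Roch pour les champs
de Deligne--Mumford}, K-Theory \textbf{18} (1999), 33--76.

\end{thebibliography}
\end{document}
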